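\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conventions}[theorem]{Conventions}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\title[Complex multiplication at small primes.]{Formal modules of height two, and quadratic complex multiplication at every odd prime.}
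\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $A$ be the ring of integers in a $p$-adic field of ramification degree $e$. We compute the mod $p$ cohomology of the strict automorphism group of a formal $A$-module of $A$-height two whenever $p\geq 2e+1$. At $p=2e+1$ the group can have torsion. When it does, we give the Poincar\'e series and show that the cohomology is Cohen-Macaulay and detected on abelian subgroups. We also treat the two ramified quadratic extensions of $\Q_3$. This settles the case of height four formal groups with complex multiplication by any quadratic field, at every odd prime.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Let $K/\Q_p$ have degree $d$, ramification degree $e$ and residue degree $f$. Let $A$ be its ring of integers and put $q=p^f$. A one-dimensional formal $A$-module of $A$-height two over $\overline{\F}_p$ is a formal group of height $2d$ with complex multiplication by $A$. Its strict automorphism group is
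\[ \bS=1+\Pi\OD,\]
where $\Pi$ is a uniformizer of the quaternion division algebra $D$ over $K$. This is a closed subgroup of the height $2d$ Morava stabilizer group.

Salch \cite{Sa} computed $H^*(\bS;\F_p)$ for $K=\Q_p(\sqrt p)$ and $p>5$, and found total rank $80$. At $p=3$ and $p=5$ the same group has elements of order $p$, so the answer must be of a different kind. We compute it at both primes, as part of two more general results. Write
\[ Q_k=s^{|k|}(1+s)^{|k|}(1+s^3)^{e-|k|},\qquad Q=\sum_{k=-e}^{e}Q_k ,\]
and let $\zeta$ be a primitive $p$th root of unity.

\begin{theorem}\label{A}
Suppose $p\geq 2e+1$.
\begin{enumerate}
\item If $\zeta+\zeta^{-1}\notin K$, then $H^*(\bS;\overline{\F}_p)$ has Poincar\'e series $(1+s)^dQ^f$.
\item If $\zeta+\zeta^{-1}\in K$, which forces $p=2e+1$, then the Poincar\'e series is
\[ (1+s)^d\,\frac{(1+s^3)Q^f+s^{d+1}(1+s)^{d+1}}{1-s^4}.\]
In this case the cohomology is free over a polynomial ring on one class of degree $4$. Restriction embeds it in the product of the cohomology rings of $(q+1)/2$ subgroups, each isomorphic to $\Z/p\times\Z_p^{2d}$.
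\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
Let $p$ be odd and let $K/\Q_p$ be quadratic. The Poincar\'e series of $H^*(\bS;\F_p)$ is $(1+s)^2$ times the following series.
\[\begin{array}{ll}
K\text{ unramified},\ p\geq5 & (1+2s+2s^2+s^3)^2\\
K\text{ ramified},\ p\geq 7 & 1+2s+4s^2+6s^3+4s^4+2s^5+s^6\\
\Q_5(\sqrt{10}) & 1+2s+4s^2+6s^3+4s^4+2s^5+s^6\\
\Q_5(\sqrt5) & 1+2s+4s^2+8s^3+10s^4+11s^5+12s^6/(1-s)\\
\Q_3(\sqrt{-1}) & 1+4s+8s^2+12s^3+16s^4+19s^5+20s^6/(1-s)\\
\Q_3(\sqrt3) & 1+2s+2s^2+4s^3+6s^4+5s^5+4s^6/(1-s)\\
\Q_3(\sqrt{-3}) & (1+2s+3s^2+4s^3+3s^4+2s^5+s^6)/(1-s)
\end{array}\]
\end{theorem}

The first five rows are cases of Theorem~\ref{A}. The last two show that its formulas can fail when $p<2e+1$. In every case we also find the action of $\OD^\times/\bS$, and hence the cohomology of the full automorphism group with coefficients in any character. We do not treat $p=2$, and the range $p<2e+1$ is left open apart from those last two rows.

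For $K=\Q_p$, Theorem~\ref{A} is due to Ravenel \cite[\S6.3]{Ra} when $p\geq5$. At $p=3$ it is due to Henn \cite{He} and to Gorbounov, Siegel and Symonds \cite{GSS}; part (2) generalizes Henn's detection theorem. The other work that we know on the full mod $p$ cohomology of such groups lies in Lazard's range \cite{La}, which here is $p>2e+1$. In that range, Keisling and Pentland \cite{KP} compute $H^1(\bS)$ for all $K$. Dotto and Le Hung \cite{DL} compute the cohomology of the height $n$ Morava stabilizer group with trivial coefficients for $p>n+1$, improving on Kang and Salch, and they report a collapse theorem of Ardakov for saturable groups. Our main concern is with the primes outside Lazard's range. The case $p>2e+1$ comes out along the way.

We first compute the cohomology of a truncated loop algebra $\n$ in all weights. In weight zero and characteristic zero this is a strong Macdonald theorem; see Hanlon \cite{Ha}, Fishel, Grojnowski and Teleman \cite{FGT}, and especially Slofstra \cite{Sl}. The idea of deforming the truncation is Hanlon's, and our induction on the weight uses a reflection like the one in Demazure's proof of Bott's theorem \cite{De}. We then show that every class lifts to an algebraic group, which controls the May spectral sequence. At $p=2e+1$ the input to that spectral sequence is the Koszul homology of a Cohen-Macaulay ring. We bound it above by an argument with carries in base $p$, and below by Farrell cohomology.

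\begin{conventions}\leavevmode
\begin{itemize}
\item The prime $p$ is odd. Group cohomology is continuous, with coefficients in $\F=\overline{\F}_p$ unless others are shown.
\item We choose $\Pi$ so that $\pi=\Pi^2$ is a uniformizer of $A$ and $\Pi[a]=[a^q]\Pi$ for Teichm\"uller lifts of $a\in\F_{q^2}$. The residue of $p/\pi^e$ is $\lambda\in\F_q^\times$, and $\mathrm{N}(\lambda)$ is its norm to $\F_p$.
\item $S\subset\bS$ is the subgroup of reduced norm one, and $S_i=S\cap(1+\Pi^i\OD)$. We have $\bS=(1+\pi A)\times S$. The first factor contributes $(1+s)^d$ to the Poincar\'e series if $\zeta\notin K$, and $(1+s)^d/(1-s)$ otherwise. So we work with $S$.
\item A class in $H^*(S)$ has \emph{weight} $\nu\in\Z/(q+1)$ if pullback along conjugation by $[a]$ multiplies it by $a^{(1-q)\nu}$. Conjugation by $\Pi$ exchanges the weights $\nu$ and $-\nu$.
\end{itemize}
\end{conventions}

\section{Review of Ravenel's filtration and of Farrell cohomology.}

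Let $\n_\infty\subset\slt(\F[t])$ consist of the matrices which are strictly upper triangular modulo $t$. It has the basis
\[ x_{2i+1}=t^ie_{12},\qquad y_{2i+1}=t^{i+1}e_{21},\qquad h_{2i+2}=t^{i+1}(e_{11}-e_{22})\qquad(i\geq0).\]
The subscript defines a grading, the \emph{internal degree}. We also give $x_i,y_i,h_i$ and their duals the \emph{weights} $1,-1,0$. Conjugation by $\varpi=x_1+y_1$ exchanges $x_i$ with $y_i$ and negates $h_i$. We put $\n=\n_\infty/t^e\n_\infty$, which has a basis in degrees $1,\dots,2e$.

Sending $1+[a]\Pi^i+\cdots$ to $(\diag(a^{p^j},a^{p^{j+f}})\varpi^i)_{0\leq j<f}$ gives an isomorphism of Lie algebras $\bigoplus_i (S_i/S_{i+1})\otimes\F\cong\n_\infty^f$. Weight $k$ in the $j$th factor corresponds to weight $kp^j\in\Z/(q+1)$.

Let $U$ be the associated graded algebra of $\F[[S]]$ for the powers of its augmentation ideal. Filtering continuous cochains gives the multiplicative \emph{May spectral sequence} $H^*(U)\Rightarrow H^*(S)$, which respects weights. The following description of $U$ is a version of the one in \cite[\S6.3]{Ra} and \cite[\S3]{Sa}.

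\begin{lemma}\label{gr}
Let $m=\lfloor 2ep/(p-1)\rfloor$ and let $\mathfrak l$ be the quotient of $\n_\infty^f$ by its part of degree $>m$. Then $\mathfrak l$ embeds in $U$, and $U=U(\mathfrak l)/(v^p-v^{[p]})$. Here $v$ runs over a homogeneous basis in degrees $\leq m-2e$, and $v^{[p]}$ is the $p$-operation induced by the $p$th power map of $S$.
\end{lemma}
\begin{proof}
Use Ravenel's numbers: $w(i)=0$ for $i\leq0$, and $w(i)=\max(i,pw(i-2e))$ for $i>0$. By induction, $w(i)=i$ for $1\leq i\leq m$, and $w(i)/i$ is strictly increasing for $i\geq m$. Hence $w(i+i')\geq w(i)+w(i')$, with strict inequality when $i+i'>m$. We also have
\begin{equation}\label{power}
(1+z)^p\equiv 1+pz+z^p \pmod{\Pi^{i+2e+1}}\qquad\text{for }z\in\Pi^i\OD.
\end{equation}
So placing $S_i$ in filtration $w(i)$ gives a graded restricted Lie algebra $\mathcal L$ over $\F$ which contains $\mathfrak l$ as a Lie subalgebra. For $i>m-2e$, \eqref{power} shows that the $p$-operation is a semilinear bijection from the $i$th graded piece to the $(i+2e)$th.

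Since $\mathfrak l$ is generated in degree one, so is the restricted Lie algebra $\mathcal L$. The filtration is therefore the Zassenhaus filtration, and $U$ is the restricted enveloping algebra of $\mathcal L$ \cite{Qu}. The presentation follows from the Poincar\'e-Birkhoff-Witt theorem.
\end{proof}

We write $\hat H^*$ for Farrell cohomology. For a compact $p$-adic analytic group it agrees with $H^*$ above the dimension of the group. We use the profinite form of Brown's theorem.

\begin{theorem}[\cite{Sc}, \cite{Sy}]\label{brown}
Let $G$ be a compact $p$-adic analytic group with no subgroup $(\Z/p)^2$, and let $M$ be a finite-dimensional discrete $\F[G]$-module. Then restriction is an isomorphism $\hat H^*(G;M)\to\prod_\Gamma\hat H^*(N_G(\Gamma);M)$, where $\Gamma$ runs over the conjugacy classes of subgroups of order $p$.
\end{theorem}

\begin{lemma}\label{torsion}
Suppose $p\geq2e+1$. The following are equivalent:
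\begin{enumerate}
\item $S$ has an element of order $p$;
\item $\zeta+\zeta^{-1}\in K$;
\item $p=2e+1$ and $\mathrm N(\lambda)^2=1$.
\end{enumerate}
When they hold, $S$ has $(q+1)/2$ conjugacy classes of subgroups of order $p$, each with normalizer $\Z/p\times\Z_p^d$. In particular $\dim H^n(S)=(q+1)2^{d-1}$ for large $n$.
\end{lemma}
\begin{proof}
As $\zeta\notin K$, every element of order $p$ in $D^\times$ lies in $S$. There is one if and only if $L=K(\zeta)$ is quadratic over $K$, which is (2). The field $\Q_p(\zeta+\zeta^{-1})$ is generated by a $\frac{p-1}{2}$th root of $-p$. So (2) says that $p=2e+1$ and that $-\lambda$ is an $e$th power in $\F_q$. Since $(q-1)/e=2(q-1)/(p-1)$, this is (3).

By Skolem-Noether, the subgroups of order $p$ are conjugate in $D^\times$, and the normalizer $N$ of one of them contains $L^\times$ with index two. The pro-$p$ group $N\cap\bS$ lies in $L^\times$, and $L/K$ is ramified. Hence the image of $N$ in $D^\times/K^\times S$ has order $4$. The latter group has order $2(q+1)$, which gives the number of classes. Finally, $N\cap S$ is the group of principal units of $L$ of norm one, which is $\Z/p\times\Z_p^d$. Now apply Theorem~\ref{brown}.
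\end{proof}

\section{The Lie algebra of a formal module of height two.}

Throughout this section $p\geq2e+1$.

\subsection{The cohomology of a deformation.}

Let $B=\F[\epsilon_0,\dots,\epsilon_{e-1}]$ and $P=t^e+\sum\epsilon_it^i$. The Lie algebra $\n_P=(B\otimes\n_\infty)/P$ is free over $B$, and specializes to $\n$ at the origin. It is graded if $t$ has degree $2$ and $\epsilon_i$ has degree $2(e-i)$. Let $C$ be its Chevalley-Eilenberg algebra over $B$, in which the duals of the basis elements have negative internal degree. Let $C_k$ be the summand of weight $k$. It vanishes for $|k|>e$, and $\varpi$ gives a degree-preserving isomorphism $C_k\cong C_{-k}$.

Put
\[ \uu=t\,\slt(B[t])/tP\,\slt(B[t]),\qquad \m=Bx_1\ltimes\uu.\]
Then $\m$ is a central extension of $\n_P$, with kernel spanned by $Px_1$. Its class $\beta\in H^2(C_1)$ has internal degree $-(2e+1)$. Let $I_k=(\epsilon_0,\dots,\epsilon_{k-1})$ and $B_k=B/I_k$.

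\begin{prop}\label{family}
There are classes $z_1,\dots,z_e\in H^3(C_0)$, with $z_i$ of internal degree $-2(e+i)$, with the following property. For $0\leq k\leq e$, the module $H^*(C_k)$ is free over $B_k$ on the products $\beta^kz_J$, where $J\subset\{k+1,\dots,e\}$ and $z_J=\prod_{i\in J}z_i$.
\end{prop}
\begin{proof}
\emph{Step 1: the top weight and the generic points.} The complex $C_e$ is
\[ x_1^*x_3^*\cdots x_{2e-1}^*\,\Lambda(h_2^*,\dots,h_{2e}^*).\]
It is the Koszul complex on twice the first $e$ power sums of the roots of $P$. Since $e<p$, Newton's identities show that these generate $I_e$. So $H^*(C_e)$ is $\F$, in degree $2e$.

Suppose that, after a base change, $P=P_1P_2$ with monic comaximal factors and $P_2(0)$ invertible. Then $\n_P=\n_{P_1}\times\slt[t]/P_2$. The second factor contains $e_{11}-e_{22}$, so its cochain complex is contractible in nonzero weights; again we use $e<p$. Applied at closed points, this shows that $H^*(C_k)$ is supported on the locus $t^k\mid P$, which is defined by $I_k$.

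Now complete $B$ at the prime $I_k$, and let $\mathbb K$ be the residue field. Hensel's lemma gives such a factorization with $P_1$ reducing to $t^k$. The lower coefficients of $P_1$ generate the maximal ideal. By the top weight computation for $P_1$, the completion of $C_k$ is equivalent to $C^*(\slt(\mathbb K[t]/P_2))[-2k]$. The reduction of $P_2$ is the generic polynomial of degree $e-k$, so it is separable. Hence the completion of $H^*(C_k)$ is killed by $I_k$. For $k=0$ it is an exterior algebra on $e$ classes of degree $3$.

\emph{Step 2: a reflection.} The group $SL_2$ acts on $Y=C^*(\uu)$. Its diagonal torus acts through even characters of absolute value at most $2e\leq p-1$. Rational $SL_2$-modules with such characters are semisimple, so
\[ Y=\bigoplus_{i=0}^e Y(i)\otimes\Sym^{2i}\]
for some complexes $Y(i)$ of $B$-modules. The complex $M=C^*(\m)=Y\oplus x_1^*Y$ is the fiber of the action of $x_1$ on $Y$. On $\Sym^{2i}$ this action is a single Jordan block, with kernel in weight $-i$ and cokernel in weight $i$. Therefore, for $1\leq k\leq e$,
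\[ M_{1-k}\simeq Y(k-1)\simeq M_k[1].\]
The composite equivalence changes internal degree by $-(2k-1)$.

The central extension gives triangles $C_j\to M_j\to C_{j-1}[-1]\xrightarrow{\beta}C_j[1]$. Their second map raises internal degree by $2e+1$. Let $\phi$ be the composite
\[ C_{k-1}\cong C_{1-k}\longrightarrow M_{1-k}\simeq M_k[1]\longrightarrow C_{k-1}.\]
It raises internal degree by $2(e-k+1)>0$. The two arrows have cones $C_k[-1]$ and $C_k[2]$. So the cone $\Phi$ of $\phi$ lies in a triangle
\begin{equation}\label{oct}
C_k[-1]\to\Phi\to C_k[2],
\end{equation}
and the composite $C_{k-1}\to\Phi\to C_k[2]$ is $\pm\beta$.

\emph{Step 3: descending induction.} We claim that $H^n(C_k)$ vanishes unless $n\equiv2k\pmod 3$, and that it is zero or Cohen-Macaulay of dimension $e-k$. This holds for $k=e$. Assume it for some $k\geq1$.

The connecting map of \eqref{oct} is a map $H^{n+2}(C_k)\to H^n(C_k)$, so it is zero. This gives exact sequences
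\begin{equation}\label{ses1}
0\to H^{n-1}(C_k)\to H^n(\Phi)\to H^{n+2}(C_k)\to0 .
\end{equation}
Thus $H^n(\Phi)$ vanishes unless $n\equiv2k-2$. For the other $n$, the map $\phi$ is onto on $H^n(C_{k-1})$. That module is bounded below in internal degree, and $\phi$ raises degree, so the module is zero. Hence we have exact sequences
\begin{equation}\label{ses2}
0\to H^n(C_{k-1})\xrightarrow{\phi}H^n(C_{k-1})\to H^n(\Phi)\to0.
\end{equation}
If nonzero, $H^n(\Phi)$ is Cohen-Macaulay of dimension $e-k$. So $H^n(C_{k-1})$ is Cohen-Macaulay of dimension $e-k+1$ over $B[\phi]$, and hence over $B$, over which it is finite. This proves the claim. It also shows that $\beta:H^*(C_{k-1})\to H^*(C_k)$ is onto.

\emph{Step 4: generators.} By Steps 1 and 3, the only associated prime of $H^*(C_k)$ is $I_k$, and $I_k$ kills it. It is a graded maximal Cohen-Macaulay $B_k$-module, so it is free.

Let $F_k(s,\tau)$ be its Hilbert series in cohomological and internal degree, shifted so that $\beta^k$ contributes $1$. The first map in \eqref{ses1} changes internal degree by $-(2k-1)$. Hence
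\[ (1-\tau^{2(e-k+1)})F_{k-1}=(1+s^3\tau^{-2(e+k)})F_k,\qquad F_e=1.\]
So $F_k$ is the Hilbert series of $B_k$ multiplied by $\prod_{i>k}(1+s^3\tau^{-2(e+i)})$.

Choose a homogeneous basis $z_1,\dots,z_e$ of $H^3(C_0)$ in the indicated degrees. The map $\Lambda_B(z_1,\dots,z_e)\to H^*(C_0)$ is generically bijective by Step 1. It is therefore injective, and so bijective by the Hilbert series. The classes $\beta^kz_i$ generate $H^{2k+3}(C_k)$, and their degrees are distinct. By Nakayama's lemma and the formula for $F_k$, those with $i>k$ suffice. Hence the stated products generate $H^*(C_k)$, and their number is its rank.
\end{proof}

Write $z_i$ also for the image in $H^3(\n)$. Let $\partial_i$ be the Bockstein on $H^*(\n)$ defined by the base change $B\to\F[\epsilon_i]/\epsilon_i^2$. Put $\gamma_k=x_1^*x_3^*\cdots x_{2k-1}^*$, and let $\gamma_{-k}$ be its image under $\varpi$. The cochain $\gamma_k$ is a cocycle. Its class is nonzero, since there are no cochains of weight $k$ in degree $k-1$.

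\begin{corollary}\label{lie}
For $0\leq k\leq e$, the part of $H^*(\n)$ of weight $\pm k$ has basis $z_J\partial_I\gamma_{\pm k}$, where $I\subset\{0,\dots,k-1\}$ and $J\subset\{k+1,\dots,e\}$. Its Poincar\'e series is $Q_k$.
\end{corollary}
\begin{proof}
The lowest cohomology group of $C_k$ gives a map $B_k[-2k]\to C_k$ in the derived category of $B$. Multiplying by the $z_J$ gives an equivalence $\bigoplus_Jz_JB_k[-2k]\simeq C_k$. Apply $-\otimes_B^L\F$. The exterior algebra $\operatorname{Tor}^B(B_k,\F)$ has $k$ generators, on which $\partial_0,\dots,\partial_{k-1}$ act as contractions. Its top class lands in $H^k(\n)$ in weight $k$, which is spanned by $\gamma_k$. For negative weights apply $\varpi$, which commutes with the $\partial_i$ and preserves $H^*(C_0)$; it takes each $z_i$ to $\pm z_i$ in $H^3(\n)$, because their degrees are distinct.
\end{proof}

\subsection{Lifting to an algebraic group.}

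Let $\mathfrak J$ be the nonunital algebra of $2\times2$ matrices over $\F[t]$ which are strictly upper triangular modulo $t$. Let $\cN=\cN_e$ be the unipotent algebraic group of elements $1+z$, with $z\in\mathfrak J/t^e\mathfrak J$, which have determinant $1$ modulo $t^{e+1}$. Its Lie algebra is $\n$.

\begin{prop}\label{lift}
Differentiation $H^*(\cN)\to H^*(\n)$, from the cohomology of the algebraic group, is onto.
\end{prop}
\begin{proof}
The image is a subring stable under $\varpi$. Replacing $t^e$ by $P$ in the definition of $\cN$ gives a smooth group over $\F[\epsilon_i]/\epsilon_i^2$ with Lie algebra the specialization of $\n_P$. Differentiation is defined on cochains over this ring, so the image is closed under $\partial_i$. By Corollary~\ref{lie} it remains to lift the $z_i$ and the $\gamma_k$.

Bigrade $\n$ by putting $x_1$ in bidegree $(1,0)$ and $y_1$ in bidegree $(0,1)$. The map from $U(\n)$ to the distribution algebra $\Dist(\cN)$ is bijective in bidegrees with both entries less than $p$, since no $p$th power or $p$th divided power occurs there. So it is bijective on cohomology in those bidegrees. The class $z_i$ is dual to bidegree $(e+i,e+i)$, and $e+i<p$. Hence $z_i$ lifts.

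We show by induction on $k\leq e$ that $\gamma_k$ lifts to $\cN_k$; it can then be inflated to $\cN$. The case $k=0$ is trivial. Let $\mathcal G=SL_2(\F[t]/t^k)$, viewed as an algebraic group. Let $\mathcal B=\mathbb T\ltimes\mathcal M$ be the inverse image of the upper triangular subgroup of $SL_2$, where $\mathbb T$ is the diagonal torus, with characters $\chi_i$. There are surjections $\cN_k\to\mathcal M\to\cN_{k-1}$. For the rest of this proof, $\m$ is the Lie algebra of $\mathcal M$ and $\uu=t\,\slt[t]/t^k$.

Put $n=2k-2$. By induction $\gamma_{1-k}$ lifts to $H^{k-1}(\mathcal B;\chi_{-n})$. As $\mathcal G/\mathcal B=\mathbb P^1$, the derived induction of $\chi_{-n}$ to $\mathcal G$ is $\Sym^n$ \cite[II.2.16, II.4.5]{Ja}. So this lift comes from a class $w\in H^{k-1}(\mathcal B;\Sym^n)$ under the quotient map $\Sym^n\to\chi_{-n}$. Since $n+1<p$, there is an extension of $\mathcal B$-modules
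\[ 0\to\chi_{n+2}\to R=\Sym^{n+1}\otimes\chi_1\to\Sym^n\to0.\]
Its connecting map gives $\delta w\in H^k(\mathcal B;\chi_{2k})$. The part of $H^k(\m)$ of weight $k$ is spanned by $\gamma_k$, so it suffices to show that $\delta w$ has nonzero image in $H^k(\m)$.

If not, the image of $w$ lifts to a $\mathbb T$-invariant class in $H^{k-1}(\m;R)$. Restrict that class to $\uu$. We obtain an element $\sum_{i=0}^{n+1}v_i\otimes x_1^il$ of $H^{k-1}(\uu)\otimes R$ killed by $x_1$, where $l$ is a lowest weight vector and $v_0=\gamma_{1-k}\neq0$. Thus $v_{i-1}=-x_1v_i$ for $i\geq1$. But $v_{n+1}$ has weight $k$ and cohomological degree $k-1$, so it is zero. Hence $v_0=0$, a contradiction.
\end{proof}

\section{Cohomology computations.}

\subsection{Permanent cycles, and the case $p>2e+1$.}

Suppose $p\geq2e+1$. Teichm\"uller lifts are additive modulo $p$. So the formula
\[ 1+\sum_{i=1}^{2e}[a_i]\Pi^i\longmapsto\Big(1+\sum_{i=1}^{2e}\diag(a_i^{p^j},a_i^{p^{j+f}})\varpi^i\Big)_{0\leq j<f}\]
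defines a homomorphism $S\to S/S_{2e+1}\to\cN(\F)^f$. It induces a filtered algebra map from $\F[[S]]$ to the completion of the graded algebra $\Dist(\cN^f)$. The associated graded map $U\to\Dist(\cN^f)$ is the identity on the generators $x_1,y_1$ of each factor, and this determines it. On cochains we obtain a filtered map whose source is graded. Consequently:

\begin{lemma}\label{cycles}
The image of $H^*(\cN)^{\otimes f}\to H^*(U)$ consists of permanent cycles in the May spectral sequence.\qed
\end{lemma}

\begin{theorem}\label{lazard}
If $p>2e+1$, then $H^*(S)$ has associated graded ring $H^*(\n)^{\otimes f}$. Its Poincar\'e series is $Q^f$.
\end{theorem}
\begin{proof}
Here $m=2e$, so $U=U(\n)^{\otimes f}$ by Lemma~\ref{gr}. Apply Proposition~\ref{lift}, Lemma~\ref{cycles} and Corollary~\ref{lie}.
\end{proof}

\subsection{The case $p=2e+1$.}

Every $\nu\in\Z/(q+1)$ other than $(q+1)/2$ is now uniquely of the form $\sum_{j=0}^{f-1}k_jp^j$ with $|k_j|\leq e$. Put $Q^{(\nu)}=\prod_jQ_{k_j}$.

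\begin{theorem}\label{boundary}
If $p=2e+1$, then the May spectral sequence collapses.
\begin{enumerate}
\item If $S$ is torsion-free, then $H^*(S)$ has Poincar\'e series $Q^{(\nu)}$ in weight $\nu\neq(q+1)/2$, and it vanishes in weight $(q+1)/2$.
\item Otherwise its Poincar\'e series in these weights are, respectively,
\[ \frac{(1+s^3)Q^{(\nu)}}{1-s^4}\qquad\text{and}\qquad\frac{s^{d+1}(1+s)^{d+1}}{1-s^4}.\]
Moreover $H^*(S)$ is free over a polynomial ring on a class of degree $4$, and it is detected on the normalizers of the subgroups of order $p$.
\end{enumerate}
\end{theorem}

We begin by presenting $U$. Here $m=p$, so $\mathfrak l=\tilde\n^f$, where $\tilde\n$ is the central extension of $\n$ by $x_p$ and $y_p$. We index by $j\in\Z/2f$. For $0\leq j<f$, let $X_j,Z_j$ be the elements $x_1,x_p$ of the $j$th factor, and let $X_{j+f},Z_{j+f}$ be its elements $y_1,y_p$.

By \eqref{power}, the $p$th power map $S_1/S_2\to S_p/S_{p+1}$ is $a\mapsto\lambda a+a^{1+e(q+1)}$. Compare this with Jacobson's formula for $(\sum_ja^{p^j}X_j)^{[p]}$. The commutator terms in that formula can be computed with matrices, where $x_1^p=y_1^p=0$, and they account exactly for $a^{1+e(q+1)}$. Thus $\sum a^{p^{j+1}}X_j^{[p]}=\sum(\lambda a)^{p^j}Z_j$ for all $a\in\F_{q^2}$. With $\lambda_j=\lambda^{p^j}$, we get
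\[ U=U(\tilde\n^f)/(X_{j-1}^p-\lambda_jZ_j:j\in\Z/2f).\]

The elements $x_1^p,y_1^p$ are central in $U(\tilde\n)$. Let $V=U(\n)/(x_1^p,y_1^p)$. The central extension of Hopf algebras
\[ \F[x_1^p,y_1^p,x_p,y_p]\to U(\tilde\n)\to V\]
has transgression classes $b_x,b_y,\beta_x,\beta_y\in H^2(V)$, of weights $p,-p,1,-1$.

\begin{lemma}\label{V}
The map $H^*(\cN)\to H^*(V)$ is onto, and $H^*(V)$ is free over $\F[b_x,b_y]$ with quotient $H^*(\n)$. We have $\beta_x\beta_y=\kappa b_xb_y$ for a constant $\kappa\in\F$ depending only on $p$.
\end{lemma}
\begin{proof}
The map $U(\n)\to\Dist(\cN)$ factors through $V$, so $H^*(V)\to H^*(\n)$ is onto by Proposition~\ref{lift}. Let $V'=U(\n)/(y_1^p)$. The Gysin sequence of $U(\n)\to V'$ shows that $b_y$ acts injectively on $H^*(V')$, with quotient $H^*(\n)$. It follows that $H^*(V)\to H^*(V')$ is onto. The Gysin sequence of $V'\to V$ now shows that $b_x$ acts injectively on $H^*(V)$, with quotient $H^*(V')$. This proves freeness.

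The classes $b_x,b_y$ lift to $\cN$: pull back the class of the length two Witt vectors along the two homomorphisms $\cN\to\mathbb G_a$ given by the coefficients of $x_1$ and $y_1$. So $H^*(\cN)\to H^*(V)$ is onto. Finally $H^4(\n)$ vanishes in weight zero, and $H^*(\n)$ vanishes in weights $\pm p$. Hence $b_xb_y$ spans the weight zero part of $H^4(V)$.
\end{proof}

Let $\cH=H^*(V)^{\otimes f}$, with classes $b_j,\beta_j$ indexed like $X_j,Z_j$. By Lemma~\ref{V}, $\cH$ is a finite Cohen-Macaulay module of dimension $2f$ over the polynomial ring on these classes. The algebra $U$ is a central extension of $V^{\otimes f}$ by the polynomial ring on the $Z_j$. Its Cartan-Eilenberg spectral sequence has
\begin{equation}\label{CE}
E_2=\cH\otimes\Lambda(\eta_j:j\in\Z/2f)\Rightarrow H^*(U),\qquad d_2\eta_j=r_j:=\beta_j+\lambda_jb_{j-1}.
\end{equation}
The formula for $d_2$ follows by naturality from the extension $U(\tilde\n^f)\to V^{\otimes f}$. So $E_3$ is the Koszul homology $\cH_*$ of the elements $r_j$, and $\cH_0=\cH/(r_j)$. The image of $\cH_0$ in $H^*(U)$ consists of permanent cycles for the May spectral sequence, by Lemmas~\ref{cycles} and~\ref{V}.

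Put $c_j=b_jb_{j+f}$ and $c=c_0$. In $\cH_0$ we have $\kappa c_j=\beta_j\beta_{j+f}=\lambda_j^2c_{j-1}$. So every $c_j$ is a scalar multiple of $c$, and
\begin{equation}\label{monodromy}
c=\kappa^f\,\mathrm N(\lambda)^{-2}c\qquad\text{in }\cH_0.
\end{equation}

For $|k|\leq e$, choose a graded subspace $\cP_k\subset H^*(V)$ of weight $k$ which maps isomorphically onto the weight $k$ part of $H^*(\n)$. Let $\cP=(\bigoplus_k\cP_k)^{\otimes f}\subset\cH$.

\begin{lemma}\label{carry}
As an $\F[c]$-module, $\cH_0$ is generated by $\cP$ and $b_{-1}\cP_e^{\otimes f}$. The latter space has weight $(q+1)/2$ and Poincar\'e series $s^{d+2}(1+s)^d$.
\end{lemma}
\begin{proof}
Since $p=2e+1$, every integer is uniquely $k+pn$ with $|k|\leq e$. By Lemma~\ref{V}, the part of $H^*(V)/(b_xb_y)$ of that weight is $b_x^n\cP_k$ if $n\geq0$, and $b_y^{-n}\cP_k$ if $n\leq0$. So modulo $b_xb_y$,
\[ \beta_x\cP_k\subset\cP_{k+1}\quad(k<e),\qquad\beta_x\cP_e\subset b_x\cP_{-e},\]
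and symmetrically for $\beta_y$.

Work in $\cH_0/(c)$, where all $c_j$ vanish and $b_j$ is a unit multiple of $\beta_{j+1}$. Write $\cP(\mathbf k)=\bigotimes_{j=0}^{f-1}\cP_{k_j}$, and extend the indices by $k_{j+f}=-k_j$. If $k_{j+1}<e$, then $b_j\cP(\mathbf k)\subset\cP$. If $k_{j+1}=e$, then $b_j\cP(\mathbf k)\subset b_{j+1}\cP(\mathbf k')$, where $\mathbf k'$ is obtained by changing the sign of that digit.

Let $\cW_j$ be the space $\cP(\mathbf k)$ with $k_{j+1}=\dots=k_{j+f}=e$. Iterating the rule shows that $b_j\cP(\mathbf k)\subset\cP$ unless $\cP(\mathbf k)=\cW_j$. It also shows that $b_j\cW_j\subset b_{j+1}\cW_{j+1}$. As $j$ is a cyclic index, the spaces $b_j\cW_j$ all have the same image $\cW$. Since $\cW_{j+1}$ and $\cW_j$ are different summands of $\cP$,
\[ b_j\cW=b_{j+1}b_j\cW_{j+1}\subset b_{j+1}\cP\subset\cP+\cW.\]
Thus $\cP+\cW$ is closed under all the $b_j$, and so it is all of $\cH_0/(c)$. Finally $\cW_{-1}=\cP_e^{\otimes f}$ has weight $(q-1)/2$ and series $Q_e^f$, while $b_{-1}$ has weight $1$ modulo $q+1$.
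\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
Suppose first that $c=0$ in $\cH_0$. Then $\cH_0$ is finite-dimensional by Lemma~\ref{carry}. So the $r_j$ are a system of parameters on $\cH$, hence a regular sequence, and $H^*(U)=\cH_0$. The May spectral sequence therefore collapses. Since $r_j$ has the same degree and weight as $b_{j-1}$, the Poincar\'e series of $\cH_0$ agrees with that of $\cP$ in each weight. This is the conclusion of (1).

For $K=\Q_p(\zeta+\zeta^{-1})$, Lemma~\ref{torsion} shows that $H^*(S)$ is infinite-dimensional, so $c\neq0$ in $\cH_0$. For this field $f=1$ and $\mathrm N(\lambda)^2=1$. Hence \eqref{monodromy} gives $\kappa=1$. For general $K$ with $S$ torsion-free, we have $\mathrm N(\lambda)^2\neq1$, and \eqref{monodromy} gives $c=0$. This proves (1).

Now let $S$ have torsion. By Lemmas~\ref{carry} and~\ref{torsion} and the first paragraph, $\cH_0$ has Krull dimension one. As $\cH$ is Cohen-Macaulay, $2f-1$ general linear combinations of the $r_j$ form a regular sequence on it. The quotient $\cH'$ is Cohen-Macaulay of dimension one. Therefore $\cH_i=0$ for $i\geq2$, and $\cH_1$ is a submodule of $\cH'$. The module $\cH_1$ is finite over $\cH_0$, hence over $\F[c]$. It has no nonzero finite-dimensional submodule, so it is free over $\F[c]$. The spectral sequence \eqref{CE} gives
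\[ 0\to\cH_0\to H^*(U)\to\cH_1\to0.\]
Write $[\,\cdot\,]$ for Poincar\'e series, with $\eta_j$ in degree $1$. The Euler characteristic of the Koszul complex gives, in each weight,
\begin{equation}\label{euler}
[\cH_0]-s[\cH_1]=[\cP].
\end{equation}
In particular $\cH_0$ and $\cH_1$ have the same rank $\rho$ over $\F[c]$.

Since $Q(1)^f=q2^d$, Lemma~\ref{carry} provides $(q+1)2^d$ generators for $\cH_0$. So $\rho\leq(q+1)2^d$. In any four consecutive large degrees, $H^*(U)$ has total dimension $2\rho$, whereas $H^*(S)$ has total dimension $(q+1)2^{d+1}$ by Lemma~\ref{torsion}. Hence $\rho=(q+1)2^d$, and there are no May differentials in large degrees.

It follows that $\cH_0$ is free over $\F[c]$ on the generators of Lemma~\ref{carry}, and that $H^*(U)$ is free over $\F[c]$. The class $c$ is a permanent cycle. A shortest nonzero May differential would remain nonzero after multiplication by any power of $c$, so there is none. We have
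\[ [\cH_0]=\frac{[\cP]+s^{d+2}(1+s)^d}{1-s^4},\]
with the second term of the numerator in weight $(q+1)/2$. Together with \eqref{euler}, this gives the series in (2).

Finally, $H^*(S)$ is free over the polynomial ring on a lift of $c$. By Theorem~\ref{brown}, the kernel of restriction to the normalizers is a finite-dimensional ideal, so it is zero.
\end{proof}

Theorem~\ref{A} follows from Theorems~\ref{lazard} and~\ref{boundary} and Lemma~\ref{torsion}, on multiplying by $1+\pi A\cong\Z_p^d$.

\subsection{The ramified quadratic extensions of $\Q_3$.}

In this subsection $p=3$, $e=2$ and $f=1$. Weights lie in $\Z/4$, and $S$ has dimension $6$.

\begin{theorem}\label{three}
The cohomology $H^*(S)$ vanishes in weight $2$, and it has Poincar\'e series $s+s^2+s^4+s^5$ in each of the weights $\pm1$. In weight $0$ its Poincar\'e series is
\[\begin{array}{ll}
1+s^2+4s^3+s^4+s^6&\text{if }K=\Q_3(\sqrt{-3}),\\
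1+4s^3+4s^4+3s^5+4s^6/(1-s)&\text{if }K=\Q_3(\sqrt3).
\end{array}\]
\end{theorem}

Let $a_n(\nu)$ be the dimension of $H^n(S)$ in weight $\nu$. We find these numbers in low degrees, and then use duality.

\begin{lemma}\label{low}
We have $a_1(\pm1)=1$, $a_1(0)=a_1(2)=0$, $a_2(\pm1)\leq1$ and $a_2(2)=0$. Moreover $a_2(0)=1$ for $\Q_3(\sqrt{-3})$, and $a_2(0)=0$ for $\Q_3(\sqrt3)$.
\end{lemma}
\begin{proof}
Here $m=6$, and $S_1/S_2$ is the Frattini quotient, which gives $a_1$. By \eqref{power} and Jacobson's formula, $x_1^{[3]}=y_1^{[3]}=0$. On $S_2/S_3$, whose elements satisfy $a^3=-a$, the cube map is $a\mapsto\lambda a+a^3$. So $h_2^{[3]}=(1-\lambda)h_6$.

We claim that $U$ is the algebra $U'$ on generators $x=x_1$ and $y=y_1$ with the relations
\[ x^3=y^3=0,\qquad[h_2,h_4]=0,\qquad h_2^3=(1-\lambda)h_6.\]
In $U'$ we define $h_2=[x,y]$, $x_{i+2}=\frac12[h_2,x_i]$, $y_{i+2}=-\frac12[h_2,y_i]$, $h_4=[x,y_3]$ and $h_6=[x,y_5]$. Consider the Lie subalgebra of $U'$ generated by $x$ and $y$. In it $\ad(x)^3=\ad(y)^3=0$. We go through its graded pieces above degree $3$.

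In degree $4$, we have $[x,x_3]=[y,y_3]=0$, and $[h_2,h_2]=0$ gives $[x_3,y]=h_4$. Degree $5$ is then spanned by $[h_4,x]=2x_5$ and $[h_4,y]=-2y_5$. In degree $6$, the element $[x,x_5]$ is a multiple of $\ad(x)^3y_3=0$, and likewise $[y,y_5]=0$. Also $[h_2,h_4]=0$ gives $[x_5,y]=h_6$. Degree $7$ is then spanned by $[h_6,x]=2x_7$ and $[h_6,y]=-2y_7$. But $[h_2^3,x]=\ad(h_2)^3x=2x_7$, so the last relation gives $\lambda x_7=0$. Thus $x_7=0$, and likewise $y_7=0$.

So this Lie algebra has dimension at most $9$, and maps isomorphically onto $\mathfrak l$. The claim follows from Lemma~\ref{gr}. The relations have weights $3,-3,0,0$, which gives the bounds on $a_2(\pm1)$ and $a_2(2)$.

For $a_2(0)$ we use the theorem of Prasad and Raghunathan \cite{PR}; see also \cite{Er}. For $p$ odd, it says that $H^2(SL_1(D);\mathbb R/\Z)$ is a finite cyclic $p$-group which is nontrivial if and only if $\zeta\in K$. Now $H^*(SL_1(D))$ is the sum of the parts of $H^*(S)$ of weights $0$ and $2$. In particular $H^1(SL_1(D);\F_3)=0$. So $H^2(SL_1(D);\F_3)$ is the $3$-torsion in $H^2(SL_1(D);\mathbb R/\Z)$, and the values of $a_2(0)$ follow.
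\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Let $G=\OD^\times/A^\times=\Z/4\ltimes S$. The weight spaces of $H^*(S)$ are the groups $H^*(G;M)$ for the four characters $M$ of $\Z/4$.

If $K=\Q_3(\sqrt{-3})$, then $G$ has no element of order $3$, and $\hat H^*(G;M)=0$. If $K=\Q_3(\sqrt3)$, then $L=K(\zeta)$ is unramified over $K$, and we may take it to be the subfield generated by the Teichm\"uller lifts. It is normalized by $\Pi$, and $D^\times=\OD^\times\langle\Pi\rangle$. So by Skolem-Noether $G$ has one conjugacy class of subgroups of order $3$. The normalizer is
\[ T=\mathcal O_L^\times/A^\times\cong\Z/4\times\Z/3\times\Z_3^2.\]
By Theorem~\ref{brown}, $\hat H^*(G;M)$ vanishes for the nontrivial characters, and $\hat H^n(G)$ has dimension $4$ for every $n$.

Take a uniform normal subgroup $N=S_i$ with $i$ large. Then $H^*(N)$ is the exterior algebra on the dual of $N/N^3$ \cite{La}, and $G$ acts trivially on $H^6(N)$. Farrell cohomology is the Tate hypercohomology of $G/N$ with coefficients in the cochains of $N$. The norm sequence for $G/N$, combined with Poincar\'e duality for $N$, gives the exact sequence
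\begin{equation}\label{duality}
\cdots\to H^{6-n}(G;M^*)^*\to H^n(G;M)\to\hat H^n(G;M)\to H^{5-n}(G;M^*)^*\to\cdots.
\end{equation}

We also need the identity
\begin{equation}\label{chi}
\sum_n(-1)^n\big(\dim H^n(G;M)-\dim H^n(T;M)\big)=0,
\end{equation}
where the terms involving $T$ are omitted for $\Q_3(\sqrt{-3})$. To prove it, let $M$ be any finite-dimensional $\F[G/N]$-module. By Theorem~\ref{brown}, the left side is the Euler characteristic of a complex with finite-dimensional cohomology, the fiber of restriction. So it is additive in $M$. Projective modules span the Grothendieck group rationally, so we may assume that $M$ is projective. Then $H^n(G;M)=(M\otimes H^n(N))^{G/N}$. Every $3$-regular element of $G/N$ is conjugate into $\Z/4$, and so it has a nonzero fixed vector in $N/N^3$. Hence the Brauer character of $\sum(-1)^nH^n(N)$ is zero, and so is the Euler characteristic for $G$. The same argument applies to $T$ and $T\cap N$. This proves \eqref{chi}.

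Whenever the Farrell cohomology vanishes, \eqref{duality} gives $a_n(\nu)=a_{6-n}(-\nu)=a_{6-n}(\nu)$. Then \eqref{chi} gives $a_3=2(a_0-a_1+a_2)$. In weight $2$, Lemma~\ref{low} shows that everything vanishes. In weights $\pm1$ we get $0\leq a_3=2(a_2-1)$, so $a_2=1$ and $a_3=0$. In weight $0$ for $\Q_3(\sqrt{-3})$ we get $a_3=4$.

It remains to treat weight $0$ for $\Q_3(\sqrt3)$, where $a_0=1$ and $a_1=a_2=0$. By \eqref{duality}, $a_4=4$ and $a_n=4$ for $n>6$. The map $H^0(G)\to\hat H^0(G)$ is injective, so $H^6(G)^*\cong\hat H^{-1}(G)$ and $a_6=4$. The exact sequence
\[ 0\to H^5(G)\to\hat H^5(G)\to H^0(G)^*\to H^6(G)\to\hat H^6(G)\to0\]
then gives $a_5=3$. The Betti numbers of $T$ are $1,3,4,4,\dots$, so \eqref{chi} gives $a_3=4$.
\end{proof}

Summing over the weights and multiplying by the series of $1+\pi A$ gives the last two rows of Theorem~\ref{B}. This completes its proof.

\section{Topological consequences.}

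Let $h=2d$, and let $E_h$ be Morava $E$-theory with residue field $\F_{p^h}$ and maximal ideal $I_h$. The pro-$p$ group $\bS$ acts trivially on $(E_h)_*/I_h=\F_{p^h}[u^{\pm1}]$. So Theorems~\ref{A} and~\ref{B} compute $H^*(\bS;(E_h)_*/I_h)$. This is the input to the Bockstein spectral sequences which lead to the $E_2$-term for the homotopy fixed-point spectrum $E_h^{h\bS}$ of \cite{DH}. At the small primes we do not pursue those spectral sequences. At larger primes, the collapse found in \cite[\S5]{Sa} extends to every $K$.

\begin{corollary}
Suppose that $p>h+1$ and that the Smith-Toda complex $V(h-1)$ exists. Then the descent spectral sequence for $\pi_*(E_h^{h\bS}\wedge V(h-1))$ has
\[ E_2=E_\infty=H^*(\bS;\F_p)\otimes\F_{p^h}[u^{\pm1}],\]
which is free of rank $4^d(2e+1)^f$ over $\F_{p^h}[u^{\pm1}]$.
\end{corollary}
\begin{proof}
We have $p>2e+1$, so Theorem~\ref{A}(1) gives the rank and shows that $E_2$ vanishes above filtration $4d=2h$. The central subgroup $\F_p^\times$ of the Morava stabilizer group acts on the spectral sequence, and acts on $u$ by a faithful character. So $d_r=0$ unless $2(p-1)$ divides $r-1$. Since $2p-1>2h$, all differentials vanish.
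\end{proof}

\end{document}
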